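\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\title{Exact Weyl Laws for Transverse Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{proposi}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defini}[theo]{Definition}
\newtheoremstyle{citing}{\topsep}{\topsep}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{varthm}{}
\numberwithin{equation}{section}

\newcommand{\Bb}{\mathcal B}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Pp}{\mathcal P}
\newcommand{\RM}{\mathbb R}
\newcommand{\ZM}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\TR}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
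\maketitle

\begin{abstract}
\noindent
Julien and Savinien computed the spectrum of the Pearson--Bellissard Laplacians $\Delta_s$ on the transversal of a substitution tiling of $\RM^d$. They showed that the counting function $\Nn(\lambda)$ lies between two constant multiples of $\lambda^\alpha$, where $\alpha=d/(d+2-s)$. We find its leading term, with a power saving, and determine all parameters for which that term can be a pure power. If $\alpha$ is not an integer, $\lambda^{-\alpha}\Nn(\lambda)$ never converges. For every positive integer $\alpha$ we construct a primitive stationary Bratteli diagram with $\Nn(\lambda)=C\lambda^\alpha+O(\lambda^{\alpha-\delta})$. For the natural choice $s=d$, the classical Weyl law is therefore impossible in odd dimensions and occurs in every even dimension.
\end{abstract}

\tableofcontents

\section{Introduction and summary of the results}

Pearson and Bellissard \cite{PB} attached a family of Laplace--Beltrami operators $\Delta_s$ to an ultrametric Cantor set. Julien and Savinien \cite{JS} diagonalized these operators on the path space of a Bratteli diagram. For the stationary diagram of a substitution in $\RM^d$, and $s<d+2$, they proved
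\begin{equation}\label{eq-JS}
c_-\lambda^{\alpha}\le\Nn(\lambda)\le c_+\lambda^{\alpha},\qquad \alpha=\frac d{d+2-s}\,,
\end{equation}
where $\Nn$ counts the eigenvalues of $-\Delta_s$. For $s=d$ they obtained similar bounds on the heat trace \cite[Sections 5.3, 5.4]{JS}. The exponent is then $d/2$, as on a compact $d$-manifold. On a manifold, however, $\lambda^{-d/2}\Nn(\lambda)$ converges, and one would like to know whether this can happen for $\Delta_s$.

Later work has treated the bounded operators with $s>d+2$ \cite{JS2}, higher-rank graphs \cite{FGJKP,HKL}, and related Dirichlet forms with Gibbs measures \cite{Tr}. The Weyl law in \cite{Tr} is again a two-sided bound. Log-periodic leading terms are familiar from Laplacians on lattice self-similar fractals \cite{KL}. In the ultrametric setting they have been computed for the square of a Dirac operator on a stationary diagram \cite{KS}, for homogeneous hierarchical Laplacians \cite{BCW}, and for the Vladimirov--Taibleson operator \cite{Sun}. In those ultrametric examples the oscillation comes from eigenvalues which cluster at the terms of a geometric sequence. An eigenvalue of $\Delta_s$ depends on a whole path in the diagram. The eigenvalues of one generation can therefore fill out an interval, and different generations can overlap. Whether the oscillation survives is then a question about self-similar measures with overlaps.

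\subsection*{Results of the paper}

Let $\Bb$ be a stationary Bratteli diagram with a primitive matrix, whose Perron--Frobenius eigenvalue is $\rho>1$. Give it self-similar weights of ratio $\rho^{-1/d}$, as in Section~\ref{sec-diag}. Let $s<d+2$ and $\Lambda=\rho^{1/\alpha}$. We first identify the leading term in \eqref{eq-JS}.

\begin{varthm}[Theorem~\ref{thm-weyl}]
There are an explicit nondecreasing function $F$, with $F(\Lambda\lambda)=\rho F(\lambda)$, and constants $C,\delta>0$ such that for large $\lambda$
\[
F(\lambda-C\sqrt\lambda)-C\lambda^{\alpha-\delta}\le\Nn(\lambda)\le F(\lambda+C\sqrt\lambda)+C\lambda^{\alpha-\delta}.
\]
As $t\downarrow0$, one has $\TR(e^{t\Delta_s})=\int e^{-t\lambda}\,dF(\lambda)+O(t^{\delta-\alpha})$.
\end{varthm}

We say that $\Delta_s$ has an \emph{exact Weyl law} if $\lambda^{-\alpha}\Nn(\lambda)$ converges. The two main theorems show that this is possible precisely when $\alpha$ is an integer.

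\begin{varthm}[Theorem~\ref{thm-osc}]
If $\alpha$ is not an integer, then $\lambda^{-\alpha}F(\lambda)$ is constant on no interval. In particular, neither $\lambda^{-\alpha}\Nn(\lambda)$ nor $t^\alpha\TR(e^{t\Delta_s})$ converges.
\end{varthm}

No separation or arithmetic hypothesis is made on the diagram or its weights.

\begin{varthm}[Theorem~\ref{thm-exact}]
If $\alpha$ is a positive integer, there is a primitive stationary weighted diagram for which $\Nn(\lambda)=C\lambda^\alpha+O(\lambda^{\alpha-\delta})$, with $C,\delta>0$.
\end{varthm}

The hardest case is $\alpha=1$, which includes $s=d=2$. There $\Delta_s$ does not depend on the weights, so only the graph can be adjusted. The examples can be carried by transversals of tilings.

\begin{varthm}[Corollary~\ref{cor-tiling}]
For odd $d$, the operator $\Delta_d$ never has an exact Weyl law. For every even $d$, there is an aperiodic substitution tiling of $\RM^d$ whose transversal has a self-similar ultrametric, bi-Lipschitz equivalent to the tiling metric, for which $\Delta_d$ has one.
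\end{varthm}

We do not classify the diagrams with an exact law, and those we construct are very large. The Penrose diagram is not among them (Section~\ref{sec-ex}).

A similar distinction between integer and non-integer dimensions appears in the study of Minkowski measurability of lattice self-similar sets \cite{KPW,KW}. Analytic combinations of the \emph{integer} translates of one compactly supported function are described in \cite{CP}. We need arbitrary real translates of several measures, which Lemma~\ref{lem-count} handles by the counting argument familiar from Siegel's lemma and from the Ore condition for amenable groups. The differencing in Lemma~\ref{lem-corr} is the classical reduction of a linear functional equation to Fr\'echet's equation.

\section{Stationary diagrams and their Laplacians}\label{sec-diag}

A stationary diagram $\Bb$ is given by a finite directed multigraph, together with at least one edge from a root to each vertex. Let $A_{ab}$ be the number of edges from $a$ to $b$, and $n_a$ the number of edges leaving $a$. We assume that $A$ is primitive, with Perron--Frobenius eigenvalue $\rho>1$. A path of \emph{level} $n$ is a sequence $\gamma=(\varepsilon,e_0,\dots,e_{n-1})$ of consecutive edges, where $\varepsilon$ starts at the root. The number of such paths ending at $a$ is
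\begin{equation}\label{eq-count}
\ell_a\rho^n\bigl(1+O(r^n)\bigr),
\end{equation}
where $r<1$, $\ell_a>0$ and $\ell A=\rho\ell$.

Fix $d>0$. A path $\gamma$ of level $n$ ending at $a$ has weight $w(\gamma)=w_a\rho^{-n/d}$. Weights must decrease along paths, so we require $0<w_a<1$, and $w_b<\rho^{1/d}w_a$ for each edge $a\to b$. They define an ultrametric on the space $\partial\Bb$ of infinite paths. The Dixmier measure of the cylinder of $\gamma$ is $\mu[\gamma]=v_a\rho^{-n}$, where $v$ is a positive vector with $Av=\rho v$ \cite[Section 3.2]{JS}.

The only fact we use about $\Delta_s$ is the following. We write $\gamma_k$ for the prefix of $\gamma$ with $k$ edges, and $|\gamma|$ for the number of edges of $\gamma$.

\begin{theo}[{\cite[Theorem 4.3]{JS}}]
Set $G_s(\eta)=\frac12w(\eta)^{2-s}\sum_{e\ne e'}\mu[\eta e]\mu[\eta e']$. Apart from finitely many, the eigenvalues of $-\Delta_s$ are the numbers
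\[
\lambda_\gamma=\sum_{k<|\gamma|}\frac{\mu[\gamma_k]-\mu[\gamma_{k+1}]}{G_s(\gamma_k)}+\frac{\mu[\gamma]}{G_s(\gamma)}\,,
\]
where a path $\gamma$ ending at $a$ contributes multiplicity $n_a-1$. Prefixes with a single extension are omitted from the sum.
\end{theo}

From now on $s<d+2$, $\alpha=d/(d+2-s)$ and $\Lambda=\rho^{1/\alpha}>1$. For an edge $e:a\to b$, set
\begin{equation}\label{eq-ct}
p_e=\frac{v_b}{\rho v_a},\qquad c_a=\frac{2w_a^{s-2}}{v_a\bigl(1-\sum_{e'\text{ leaving }a}p_{e'}^2\bigr)},\qquad t_e=c_a(1-p_e),
\end{equation}
with $c_a=0$ if $n_a=1$. Substituting the weights and measures, we find for a path of level $n$ ending at $a$
\begin{equation}\label{eq-eig}
\lambda_\gamma=\kappa_\varepsilon+\sum_{k=0}^{n-1}\Lambda^kt_{e_k}+\Lambda^nc_a\,,
\end{equation}
where $\kappa_\varepsilon\ge0$ depends only on the first edge. We let $\Nn(\lambda)$ be the number of eigenvalues of $-\Delta_s$ in $[0,\lambda]$, with multiplicity.

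\section{Weyl asymptotics and Seeley equivalent}

Let $S_e(y)=(y+t_e)/\Lambda$. There is a unique family of compactly supported measures $\nu_a$ on $\RM$, of masses $\ell_a$, such that
\begin{equation}\label{eq-nu}
\nu_b=\rho^{-1}\sum_{e:a\to b}(S_e)_*\nu_a\,.
\end{equation}
To construct $\nu_b$, consider the paths $(\dots,e_{-2},e_{-1})$ ending at $b$. Give mass $\ell_a\rho^{-k}$ to each cylinder of length $k$ starting at $a$, and push forward by $\sum_{j\ge1}\Lambda^{-j}t_{e_{-j}}$. Uniqueness follows by iterating \eqref{eq-nu}. We fix an integer $R$ such that all the $\nu_a$ are carried by $[0,R]$.

\begin{defini}
The \emph{Weyl function} is
\begin{equation}\label{eq-F}
F(\lambda)=\sum_{n\in\ZM}\rho^n\sum_a(n_a-1)\,\nu_a\{y:\Lambda^n(y+c_a)\le\lambda\},\qquad\lambda>0.
\end{equation}
\end{defini}

Since $c_a>0$ when $n_a\ge2$, the terms with large $n$ vanish. So $F$ is finite, positive, nondecreasing and right-continuous, and $F(\Lambda\lambda)=\rho F(\lambda)$. In particular, $\lambda^{-\alpha}F(\lambda)$ is periodic in $\log\lambda$, and bounded above and below.

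\begin{theo}\label{thm-weyl}
There are $C,\delta>0$ such that the following hold.
\begin{enumerate}[(i)]
\item For large $\lambda$,
$F(\lambda-C\sqrt\lambda)-C\lambda^{\alpha-\delta}\le\Nn(\lambda)\le F(\lambda+C\sqrt\lambda)+C\lambda^{\alpha-\delta}$.
\item Either $F$ is a step function, or it is locally H\"older and $\Nn(\lambda)=F(\lambda)+O(\lambda^{\alpha-\delta})$.
\item As $t\downarrow0$, $\TR(e^{t\Delta_s})=\int e^{-t\lambda}dF(\lambda)+O(t^{\delta-\alpha})$.
\item Each of $\lambda^{-\alpha}\Nn(\lambda)$ and $t^\alpha\TR(e^{t\Delta_s})$ converges if and only if $\lambda^{-\alpha}F(\lambda)$ is constant.
\end{enumerate}
\end{theo}

\begin{proof}
(i) Choose $k$ with $\Lambda^k\le\sqrt\lambda<\Lambda^{k+1}$. The levels $n<k$ contribute $O(\rho^k)=O(\lambda^{\alpha/2})$ to both $\Nn$ and $F$. For $n\ge k$, group the paths of level $n$ according to their final segment $\eta=(e_k,\dots,e_{n-1})$, going from $a'$ to $a$. Put $z_\eta=\sum_{j=k}^{n-1}\Lambda^jt_{e_j}+\Lambda^nc_a$. By \eqref{eq-count} and \eqref{eq-eig}, the group gives $(n_a-1)\ell_{a'}\rho^k(1+O(r^k))$ eigenvalues, all within $O(\Lambda^k)$ of $z_\eta$.

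Iterating \eqref{eq-nu} $n-k$ times divides the $n$-th term of $dF$ into pieces indexed by the same $\eta$. Each piece has mass $(n_a-1)\ell_{a'}\rho^k$ and is carried by $z_\eta+[0,R\Lambda^k]$. Summing over $n$ and $\eta$ gives (i).

(ii) If all the $\nu_a$ are point masses, $F$ is a step function. Otherwise, by \eqref{eq-nu} and primitivity, none of them is. Iterating \eqref{eq-nu} $k$ times writes $\nu_b/\ell_b$ as a convex combination of copies of the $\nu_a/\ell_a$, contracted by $\Lambda^{-k}$. For a large fixed $k$ and every $b$, two of these copies have disjoint supports. Let $m(x)$ be the largest mass that any $\nu_a/\ell_a$ gives to an interval of length $x$. Then $m(x)\le(1-c)\,m(\Lambda^kx)$ for small $x$, with $c>0$. Hence $m(x)=O(x^{\delta'})$ for some $\delta'>0$, and $F$ is locally H\"older. Now use (i) and the scaling of $F$, decreasing $\delta$ if necessary.

(iii) The difference of the two terms is $t\int e^{-t\lambda}(\Nn-F)(\lambda)\,d\lambda$. By (i) and Fubini's theorem, it is $O(t^{\delta-\alpha})+O\bigl(t\int\sqrt x\,e^{-tx/2}dF(x)\bigr)$. The last term is $O(t^{1/2-\alpha})$.

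(iv) By (i), $\rho^{-n}\Nn(\Lambda^nx)\to F(x)$ at each continuity point $x$ of $F$. Together with (i), this gives the first equivalence. The function $t^\alpha\int e^{-t\lambda}dF$ is periodic in $\log t$. By uniqueness of Laplace transforms, it is constant exactly when $\lambda^{-\alpha}F$ is.
\end{proof}

\section{Oscillation for non-integer exponents}

We show that, far from the origin, $dF$ satisfies linear difference equations. This excludes non-integer powers.

\begin{lemma}\label{lem-count}
Let $\nu_1,\dots,\nu_m$ be finite measures on $[0,R]$, with $R$ an integer. Let $\sigma_1,\dots,\sigma_m$ be atomic measures on $\RM$, with finitely many atoms in each bounded set, and put $\xi=\sum_a\sigma_a*\nu_a$. Let $I$ be a half-open interval of length $J=2m(R+2)+1$. There is a nonzero, finitely supported function $p:I\to\RM$ such that
\[
\sum_xp(x)\,\xi(x+E)=0\quad\text{for all Borel sets }E\subset[0,1].
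\]
\end{lemma}

\begin{proof}
For $x\in I$ we have
\[
\xi(x+E)=\sum_a\sum_{y\in[-1,R]}\sigma_a\{x-y\}\,\nu_a(y+E).
\]
It is therefore enough to solve
\begin{equation}\label{eq-linear}
\sum_xp(x)\,\sigma_a\{x-y\}=0\qquad(1\le a\le m,\ y\in[-1,R]).
\end{equation}
Let $Z$ be the finite set of atoms in $I-[-1,R]$. Let $K_j\subset\RM/\ZM$ be the set of sums of at most $j$ elements of $-Z$. Since $|K_j|$ grows at most polynomially, $|K_{j+1}|\le2|K_j|$ for some $j$.

Take as unknowns the values of $p$ at the $J|K_j|$ points of $I$ whose class lies in $K_j$. An equation in \eqref{eq-linear} can be nontrivial only if the class of $y$ lies in $K_{j+1}$. This leaves at most $m(R+2)|K_{j+1}|<J|K_j|$ equations, so there is a nonzero solution.
\end{proof}

\begin{theo}\label{thm-osc}
Suppose that $\lambda^{-\alpha}F(\lambda)$ is constant on some interval, or that $F$ is real-analytic on $(0,\infty)$. Then $\alpha$ is an integer. In particular, if $\alpha$ is not an integer, neither $\lambda^{-\alpha}\Nn(\lambda)$ nor $t^\alpha\TR(e^{t\Delta_s})$ converges.
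\end{theo}

\begin{proof}
The terms with $n<0$ in \eqref{eq-F} contribute a measure with bounded support. For $n\ge0$, iterating \eqref{eq-nu} $n$ times writes the $n$-th term of $dF$ as a finite combination of translates of the $\nu_a$. The translations are at least $\Lambda^n\min\{c_a:n_a\ge2\}$. So outside a bounded set, $dF=\sum_a\sigma_a*\nu_a$ with $\sigma_a$ as in Lemma~\ref{lem-count}.

In the first case, $F=C\lambda^\alpha$ on an interval, and we put $f(x)=C\alpha x^{\alpha-1}$. In the second case we put $f=F'$. Either way, $f$ is analytic and not identically zero on $(0,\infty)$, and
\begin{equation}\label{eq-scale}
f(\Lambda x)=\Lambda^{\alpha-1}f(x).
\end{equation}
By the scaling of $F$, we have $dF=f\,dx$ on arbitrarily long intervals, arbitrarily far from $0$.

Lemma~\ref{lem-count} gives points $0<x_0<\dots<x_k$ and numbers $p_i\neq0$ with $\sum p_if(x_i+h)=0$ for $0<h<1$. By analyticity this holds for all $h>-x_0$, that is,
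\[
f(x)=-\sum_{i=1}^k\frac{p_i}{p_0}\,f(x+x_i-x_0)\qquad(x>0).
\]
The right side is analytic near $x=0$. So $f$ has a nonzero Taylor coefficient at $0$, say in degree $j\geq0$. By \eqref{eq-scale}, $\Lambda^j=\Lambda^{\alpha-1}$, and so $\alpha=j+1$. The last assertion follows from Theorem~\ref{thm-weyl}(iv).
\end{proof}

For small exponents a covering argument gives a further restriction.

\begin{proposi}\label{prop-sing}
If $\alpha<1$, or if $\alpha=1$ and $A$ has an entry larger than $1$, then $dF$ is singular. In particular, there is no exact Weyl law.
\end{proposi}

\begin{proof}
The map $S_e$ depends only on the endpoints of $e$. Let $\rho'$ be the Perron--Frobenius eigenvalue of the matrix $(\min(A_{ab},1))$. The support of $\nu_a$ is covered by $O(\rho'^{\,k})$ intervals of length $R\Lambda^{-k}$. In the first case $\rho'\le\rho<\Lambda$, and in the second $\rho'<\rho=\Lambda$. So the support has Lebesgue measure zero.
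\end{proof}

\section{Exact Weyl laws}

\begin{theo}\label{thm-exact}
Let $d>0$, let $\alpha$ be a positive integer, and let $s=d+2-d/\alpha$. There is a primitive stationary weighted diagram, with all column sums of $A$ equal to $\rho=2^\alpha$, such that $\Nn(\lambda)=C\lambda^\alpha+O(\lambda^{\alpha-\delta})$ for some $C,\delta>0$.
\end{theo}

We prescribe the measures $\nu_a$ first and build the graph afterwards. This turns the problem into one of linear programming. We solve it for $\alpha\ge2$ in Section~\ref{ssec-two}, and for $\alpha=1$ in Section~\ref{sec-one}.

\subsection{Flows}

Fix $\alpha$, and let $\Lambda=2$ and $\rho=2^\alpha$. Let $B$ be the B-spline of order $\alpha$, that is, the $\alpha$-fold convolution power of $\one_{(0,1]}$. Write $Tg(x)=g(x-1)$. We use three standard facts \cite[Chapter 4]{Chui}. The translates $T^nB$ are linearly independent. For each positive integer $h$,
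\begin{equation}\label{eq-ref}
B(\cdot/h)=h^{1-\alpha}(1+T+\dots+T^{h-1})^\alpha B.
\end{equation}
Finally, if $\omega$ is a polynomial of degree less than $\alpha$, then $\sum_n\omega(n)T^nB$ is a polynomial with the same leading term.

A \emph{split} $S$ describes the edges leaving a vertex. It consists of a \emph{mass} $v$, child masses $v_1,\dots,v_n$ with sum $\rho v$, and a constant $c\ge0$. All these numbers are rational, and the masses are positive. Put $p_j=v_j/(\rho v)$ and $t_j=c(1-p_j)$. In accordance with \eqref{eq-ct}, we allow only the following splits.
\begin{itemize}
\item If $\alpha=1$, then $c=1/\bigl(v(1-\sum p_j^2)\bigr)$ for $n\ge2$, and $c=0$ for $n=1$.
\item If $\alpha\ge2$, then $n=\rho$, $v=v_j=1$, and $c>0$ is arbitrary.
\end{itemize}

\begin{defini}
A \emph{flow} is a finite family of splits $S$, each with a density
\[
g_S(y)=\sum_{i\ge0}g_{S,i}\,B(y/H-i),\qquad g_{S,i}\ge0.
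\]
The sums are finite, $H>0$ is rational, and all the numbers $c$ and $t_j$ lie in $H\ZM$. We require that for every $v$
\begin{equation}\label{eq-bal}
\sum_{S\text{ of mass }v}g_S(y)=2^{1-\alpha}\sum_{(S,j):\,v_j=v}g_S(2y-t_j).
\end{equation}
The \emph{spectral density} of the flow is $\phi(x)=\sum_S(n_S-1)g_S(x-c_S)$. The flow is \emph{exact} if
\[
\Pp\phi(x):=\sum_{n\in\ZM}2^{n(\alpha-1)}\phi(2^{-n}x)
\]
is a positive multiple of $x^{\alpha-1}$.
\end{defini}

By \eqref{eq-ref}, we may replace $H$ by $H/h$. So flows can be added, and multiplied by positive numbers.

A \emph{label} is a pair $(v,i)$ with $g_{S,i}>0$ for some $S$ of mass $v$. We say that it \emph{carries} $S$. It \emph{leads through $S$} to a label $(v_j,i')$ if $0\le i+t_j/H-2i'\le\alpha$.

\begin{proposi}\label{prop-real}
Suppose that an exact flow has the following properties.
\begin{enumerate}[(a)]
\item The undirected graph on labels given by the relation ``leads to'' is connected.
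\item Some label leads to itself through a split with $n\ge2$ equal child masses.
\item If $\alpha\ge2$, then $c_{S'}<2c_S$ whenever a label leads through $S$ to a label carrying $S'$.
\end{enumerate}
Then Theorem~\ref{thm-exact} holds for this value of $\alpha$.
\end{proposi}

\begin{proof}
Equation \eqref{eq-bal} and the identity $\Pp\phi=Cx^{\alpha-1}$ amount to finitely many homogeneous linear equations with rational coefficients. Their unknowns are $C$ and the nonzero $g_{S,i}$. Rational solutions are dense among the real ones, so we may assume that the $g_{S,i}$ are integers.

For each $S$ and $i$, create $g_{S,i}$ vertices with label $(v,i)$ and split $S$. Give each of them one outgoing half-edge of \emph{colour} $(v_j,i+t_j/H)$ for every $j$. Also give it $\binom\alpha k$ incoming half-edges of colour $(v,2i+k)$, for $0\le k\le\alpha$. Expand \eqref{eq-bal} in the functions $B(2y/H-m)$, using \eqref{eq-ref} with $h=2$. It says exactly that each colour has as many incoming as outgoing half-edges.

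Any matching of half-edges by colour gives a graph in which all in-degrees equal $\rho$, and the masses satisfy $Av=\rho v$. Giving each edge the mass of its target defines a positive circulation. So every edge lies on a cycle, and connected components are strongly connected.

By (b), some matching has a loop at a vertex $a_0$ with that label and split. Among such matchings, choose one with the fewest components. Suppose that two edges of the same colour lie in different components. We may assume that neither is the chosen loop, since all edges leaving $a_0$ have one colour. Exchanging their targets merges the two components, a contradiction. So each colour is confined to one component. Hence so are the vertices with a given label, together with those whose labels it leads to. By (a) the graph is strongly connected. It has a loop, so $A$ is primitive, with Perron--Frobenius eigenvalue $\rho$.

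Join the root to each vertex by one edge. If $\alpha=1$, take all $w_a=1/2$. If $\alpha\ge2$, then $s>2$, and we take $w_a$ to be a small fixed multiple of $c_S^{1/(s-2)}$, where $S$ is the split of $a$. These weights decrease along paths by (c), because $\rho^{(s-2)/d}=2^{\alpha-1}\ge2$. In both cases the numbers $c_a$ of \eqref{eq-ct} agree with the $c_S$ up to a common factor. This factor only rescales $\lambda$, and we ignore it.

By construction, the measures $B(y/H-i)\,dy$ attached to the vertices satisfy \eqref{eq-nu}. Their masses are equal, and so are the $\ell_a$. By uniqueness, they are a common multiple of the $\nu_a$. So $dF$ is a multiple of $\Pp\phi\,dx$, and $F=C\lambda^\alpha$. Now apply Theorem~\ref{thm-weyl}(i).
\end{proof}

\subsection{The case $\alpha\ge2$}\label{ssec-two}

Let $h=\rho-1$, an odd integer. For a rational $\xi>0$ and $r\in\{1,2\}$, let $\Ff(\xi,r)$ consist of the splits $S_0,\dots,S_\alpha$ with
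\[
c_{S_k}=\frac\rho h(\xi+rhk),\qquad g_{S_k}(y)=\binom\alpha kB\Bigl(\frac{y-\xi}{rh}\Bigr).
\]
All the $t_j$ of $S_k$ equal $\xi+rhk$, so \eqref{eq-bal} is \eqref{eq-ref} with dilation $2$. The spectral density of this flow is $\phi_r(x-\kappa\xi)$, where
\[
\kappa=1+\rho/h,\qquad\phi_1=h(1+T^\rho)^\alpha B(\cdot/h),\qquad\phi_2=\phi_1(\cdot/2).
\]
We combine translates of these two densities, passing from one to the other through $\chi=(1+T^\rho)^\alpha\phi_2$. By \eqref{eq-ref},
\[
\chi=P(T)\phi_1=P^*(T^2)\phi_2,\qquad P(z)=2^{1-\alpha}(1+z^{2\rho})^\alpha(1+z^h)^\alpha,\quad P^*(z)=(1+z^{\rho/2})^\alpha.
\]
The coefficients $P_k$ and $P^*_k$ of these polynomials are nonnegative.

The function $\phi_1$ is a nonnegative combination of the $T^nB$. So there is a unique polynomial $f$ of degree less than $\alpha$ with $\sum_nf(n)T^n\phi_1=x^{\alpha-1}$, and its leading coefficient is positive. Rescaling gives $2^{\alpha-1}\sum_nf(n)T^{2n}\phi_2=x^{\alpha-1}$. Let $\omega$ be the polynomial with
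\[
\sum_m\omega(m)P^*_{n-m}=2^{\alpha-1}f(n).
\]
Its leading coefficient is positive, and $\sum_m\omega(m)T^{2m}\chi=x^{\alpha-1}$. The sequence $\sum_m\omega(m)P_{n-2m}$ is a polynomial on even $n$ and on odd $n$. The two polynomials agree, since $(1+z)^\alpha$ divides $P$. By uniqueness of $f$, we get $\sum_m\omega(m)P_{n-2m}=f(n)$.

Let $K$ be a large multiple of $4$, and $K'=3K/4$. Define
\[
f_1(n)=\sum_{m<K'}\omega(m)P_{n-2m}\quad(n\ge K),\qquad f_2(n)=\sum_{m\ge K'}\omega(m)P^*_{n-m}\quad(n<K).
\]
Only large $m$ occur, so both sequences are nonnegative. Both are finitely supported. Consider the flow
\[
\sum_{n\ge K}f_1(n)\,\Ff(n/\kappa,1)+\sum_{n<K}f_2(n)\,\Ff(2n/\kappa,2).
\]
Put $\eta=\sum_{n\ge K}f(n)T^n\phi_1$ and $\zeta=\sum_{m\ge K'}\omega(m)T^{2m}\chi$. The first sum has spectral density $\eta-\zeta$, and the second has $\zeta-2^{\alpha-1}\eta(\cdot/2)$. Hence $\phi=\eta-2^{\alpha-1}\eta(\cdot/2)$, and the series $\Pp\phi$ telescopes. Since $\eta$ vanishes near $0$ and equals $x^{\alpha-1}$ for large $x$, we get $\Pp\phi=x^{\alpha-1}$.

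It remains to check (a)--(c), taking $H$ small. The labels of $\Ff(\xi,r)$ form an interval of indices starting at $i_0=\xi/H$. Through $S_0$, the index $i$ leads to $\lfloor(i+i_0)/2\rfloor$. So these labels are connected, and $i_0$ gives (b). We have $f_1>0$ on $[K,2K')$ and $f_2>0$ on $[K',K)$. So consecutive values of $\xi$ that occur differ by at most $2/\kappa<1$. The densities have supports of length $rh\alpha\ge6$, so consecutive flows share labels. This gives (a).

Finally, if a label of $\Ff(\xi,r)$ leads through one of its splits to a label of $\Ff(\xi',r')$, then $\xi'=\xi+O(1)$. Since $c_{S_k}=\rho\xi/h+O(1)$ and $\xi\ge K/\kappa$, condition (c) holds for large $K$. This proves Theorem~\ref{thm-exact} for $\alpha\ge2$.\qed

\section{The case $\alpha=1$}\label{sec-one}

Now $s=2$ and $\rho=2$. Densities are compactly supported step functions with rational jump points. The masses determine the constants $c$, so a flow can no longer be translated. It can still be dilated, and averaging over many dilations gives a nearly exact flow. We remove the error, and then connect the dilated copies.

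We write $\phi\sim\phi'$ if $\Pp\phi=\Pp\phi'$. In particular, $\phi(2\,\cdot)\sim\phi$.

\subsection{Routes}

It is convenient to follow several generations without rescaling. Describe a node of the tree of paths by a pair $(M,y)$. Its \emph{size} $M$ is the reciprocal of its measure, and its \emph{position} $y$ is the sum $\sum\Lambda^kt_{e_k}$ in \eqref{eq-eig}. The formula for $c$ gives the following rules.
\begin{itemize}
\item An \emph{equal split} into $q\ge2$ parts produces $q$ nodes $(qM,y+M)$, and the eigenvalue $y+qM/(q-1)$ with multiplicity $q-1$.
\item A \emph{binary split} into sizes $M_1,M_2$, with $1/M_1+1/M_2=1/M$, produces the nodes $(M_i,y+M_i/2)$, and the simple eigenvalue $y+(M_1+M_2)/2$.
\end{itemize}

A \emph{route} from the \emph{class} $M$ is a finite tree of such splits starting at a node $(M,y)$. Each leaf is assigned a class $M'$. Its size must be $2^nM'$, for an integer $n$ no smaller than its depth. We extend it to depth $n$ by splits with one child.

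To run a route with \emph{amplitude} $g$, we do the following for each non-terminal node $(M'',y+D)$, of depth $j$ say. We include its split, with mass $2^j/M''$ and density $g(2^j\cdot-D)$. The terms in \eqref{eq-bal} coming from intermediate nodes cancel. What remains is that the route \emph{consumes} $g$ in the class $M$, and \emph{supplies} $g(2^n\cdot-D)$ in the class $M'$ for each leaf $(2^nM',y+D)$. So routes with nonnegative amplitudes form a flow if supply equals consumption in every class.

If a route has eigenvalues $y+x_i$ with multiplicities $m_i$, its spectral density is equivalent to $\sum m_ig(\cdot-x_i)$. Also, the \emph{flux} $M^{-1}\int g$ that it consumes equals the total flux that it supplies.

\subsection{A basic flow}

We use the following routes from the class $1$ to itself.
\begin{itemize}
\item $E_j$, for $1\le j\le5$, is the equal split into $2^j$ parts. It has $2^j$ leaves $(2^j,y+1)$.
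\item $W$ is the binary split into sizes $4$ and $4/3$, followed by the equal split of the second node into $3$. It has four leaves $(4,y+2)$, and the eigenvalue $y+8/3$ with multiplicity $3$.
\item $V_j$, for $1\le j\le4$, starts with the same binary split. The second node is split equally into $4$, and each part into $3\cdot2^{j-1}$. It has one leaf $(4,y+2)$ and $3\cdot2^{j+1}$ leaves $(2^{j+3},y+22/3)$.
\end{itemize}

Let $Y=(\frac1{24},1]$. It is partitioned by the intervals
\[
I_j=Y\cap2^{-j}(\tfrac{25}{24},2]\quad(1\le j\le5),\qquad\Gamma_j=2^{-j}(1,\tfrac{25}{24}]\quad(1\le j\le4).
\]
Let $f$ vanish outside $Y$ and take the values $24,25,27,31$ on $(\frac1{24},\frac13]$, $(\frac13,\frac12]$, $(\frac12,\frac34]$, $(\frac34,1]$ respectively. Run $E_j$ with amplitude $2^{-j}f\bigl(2^{-j}(y+1)\bigr)\one_Y(y)$. Run $V_1,\dots,V_4$ with amplitudes $\frac94,1,\frac12,\frac14$ times $\one_{(2/3,1]}$.

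Then $E_j$ supplies $f\one_{I_j}$, and the deep leaves of $V_j$ supply $f\one_{\Gamma_j}$. The other leaves of the $V_j$ supply $4\cdot\one_{(2/3,3/4]}$ in total. The $E_j$ together consume $24,25,27$ on $(\frac1{24},\frac13]$, $(\frac13,\frac12]$, $(\frac12,1]$, and the $V_j$ consume $4\cdot\one_{(2/3,1]}$. So supply equals consumption.

Both $E_2$ followed by $E_1$, and $E_1$ followed by $W$, produce eight leaves $(8,y+5)$. Their eigenvalues are different. For a step function $k$ supported in $Y$, the \emph{exchange} $k$ adds
\[
k(y)\ \text{ to }E_2,\qquad4k(4y-1)-k(y)\ \text{ to }E_1,\qquad-2k(2y-1)\ \text{ to }W.
\]
It changes supply and consumption by the same amount. Up to $\sim$, it changes the spectral density by
\begin{equation}\label{eq-exch}
3k(x-\tfrac43)-k(x-2)-6k(x-\tfrac{19}3)+4k(x-9).
\end{equation}

Apply the exchange $-\one_Y$ to the flow above, and call the result $\Ff$. In $\Ff$, the amplitudes of $E_1$ and $E_2$ are at least $19/2$ and $5$ on $Y$, and that of $W$ equals $2$ on $(\frac{25}{48},1]$. They remain positive on these sets after any further exchange with $|k|\le1/2$.

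For a positive integer $\beta$, let $\Ff_\beta$ be the flow in the class $3\beta$ obtained from $\Ff$ by multiplying all sizes and positions by $3\beta$. Its amplitudes are \emph{dyadic}, by which we mean that their jump points lie in $\ZM[1/2]$. By \eqref{eq-exch}, an exchange $k$ in $\Ff_\beta$, supported in $3\beta Y$, changes the spectral density by $U(T^\beta)k$, where
\[
U(z)=3z^4-z^6-6z^{19}+4z^{27}.
\]
We have $U(1)=0$, and \emph{no other root of unity is a zero of $U$}. Indeed, at such a zero $z$, the number $(z^2-1)/2$ is an algebraic integer whose conjugates have modulus at most $1$. Taking its norm gives $z^2=\pm1$. But $U(-1)=4$ and $U(\pm i)=4\pm2i$.

\begin{lemma}\label{lem-abs}
Let $u$ be a dyadic step function supported in $3\beta Y$, with $\int u=0$. The routes of $\Ff_\beta$ can be given signed dyadic amplitudes whose supply minus consumption is $u$. Each of these amplitudes vanishes wherever the corresponding amplitude of $\Ff_\beta$ does.
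\end{lemma}

\begin{proof}
Rescale to the class $1$, and divide $Y$ into cells of length $1/(3\beta2^n)$, with $n$ large. Define $\sigma:Y\to Y$ by $\sigma(y)=2^jy-1$ on $I_j$ and $\sigma(y)=2^{j+3}y-22/3$ on $\Gamma_j$. It maps each cell $C$ affinely onto a union of cells.

If $C\subset I_j$, run $E_j$ with amplitude $2^{-j}\one_{\sigma C}$. If $C\subset\Gamma_j$, then $\sigma C\subset(\frac23,1]$. In this case run $V_j$ with amplitude $(3\cdot2^{j+1})^{-1}\one_{\sigma C}$, and $W$ with $-1/4$ times that amplitude. Either way the supply is $\one_C$, and the consumption is $\mathcal L\one_C:=(|C|/|\sigma C|)\one_{\sigma C}$.

The matrix $\mathcal L$ is stochastic, and we claim that it is irreducible. Since $\sigma$ at least doubles lengths on each branch, some image of $C$ meets two branches. That image contains a left neighbourhood of the right endpoint of a branch. All these endpoints are sent to $1$, and iterating $y\mapsto2y-1$ expands a left neighbourhood of $1$ until it covers $Y$. This proves the claim. Consequently the range of $1-\mathcal L$ consists of all functions of integral zero that are constant on cells.
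\end{proof}

\subsection{Correcting the spectral density}

Call two rationals $x,x'$ \emph{related} if $x'-2^jx\in\ZM[1/2]$ for some $j\in\ZM$. This is an equivalence relation. A step function is \emph{tame} if its jumps add up to zero over each equivalence class. Tameness is preserved by $\sim$ and by linear combinations. Every rational translate of a dyadic step function is tame. So routes with dyadic amplitudes have tame spectral densities.

Let $L$ be a large power of $2$, and $X=256L$. In the next lemma, $\beta$ runs over the integers in $[L,16L)$.

\begin{lemma}\label{lem-corr}
Let $u$ be a tame step function with compact support in $(0,\infty)$.
\begin{enumerate}[(i)]
\item If $L$ exceeds an absolute constant, there are step functions $k_\beta$, supported in $(\beta,3\beta]$, with $u\sim\sum_\beta U(T^\beta)k_\beta$.
\item Let $Q$ be a positive integer. Suppose that $u$ is supported in $(X/2,X]$ and has its jump points in $Q^{-1}\ZM$. If $L\ge L_0(Q)$, one can take $\|k_\beta\|_\infty\le C_QL^{-1}\|u\|_\infty$.
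\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $u$ by $\one_{(X/2,X]}\Pp u$, we may assume in (i) also that $u$ is as in (ii), for some $Q$.

\smallskip\noindent\emph{Step 1: the dual problem.} Consider step functions on the cells $(m/Q,(m+1)/Q]$, for $1\le m<QX$, modulo $\sim$. The dual space consists of the sequences $\psi$ with
\begin{equation}\label{eq-rec}
\psi(m)=\psi(2m)+\psi(2m+1)\qquad(m<QX/2).
\end{equation}
We give it the norm $\|\psi\|=\sum_{m\ge QX/2}|\psi(m)|$. By \eqref{eq-rec}, this also bounds the $\ell^1$ norm of $\psi$ on each block $[2^{-j-1}QX,2^{-j}QX)$. Put $\tau\psi(m)=\psi(m-Q)$, and
\[
U_\beta=4-6\tau^{8\beta}-\tau^{21\beta}+3\tau^{23\beta},\qquad\mathcal I_\beta=[28Q\beta,30Q\beta)\cap[1,QX).
\]
If $k$ is the indicator of the cell $m-27Q\beta$, then $\langle\psi,U(T^\beta)k\rangle=U_\beta\psi(m)$. We allow the $k_\beta$ to use the cells with $m\in\mathcal I_\beta$, and define the seminorm
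\[
[\psi]=L^{-1}\sum_\beta\sum_{m\in\mathcal I_\beta}|U_\beta\psi(m)|\le C\|\psi\|.
\]
By finite-dimensional duality, a representation with all $\|k_\beta\|_\infty\le r/L$ exists if and only if $|\langle\psi,u\rangle|\le r[\psi]$ for all $\psi$.

Let $\Kk$ be the space of $Q$-periodic solutions of \eqref{eq-rec}. The seminorm vanishes on $\Kk$, since $U(1)=0$. We claim that $\Kk$ annihilates $u$. Summing \eqref{eq-rec} over a period shows that $\psi\in\Kk$ has mean zero. So $\psi(m)=\Psi(m+1)-\Psi(m)$, with $\Psi$ periodic and $\Psi(0)=0$, and \eqref{eq-rec} gives $\Psi(2m)=\Psi(m)$. Thus $\Psi(Qx)$ takes the same value at related points $x\in Q^{-1}\ZM$. Summation by parts proves the claim.

For (i) it is now enough to show that $[\psi]=0$ implies $\psi\in\Kk$. For (ii) it is enough to show that $\dist(\psi,\Kk)\le C_Q[\psi]$.

\smallskip\noindent\emph{Step 2: third differences.} Let $D=8\cdot21\cdot23$. We prove that, with an absolute constant $C$,
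\begin{equation}\label{eq-third}
\sum_{QX/4\le m<QX}\bigl|(1-\tau^{Dh})^3\psi(m)\bigr|\le C[\psi]\qquad(1\le h\le L/D).
\end{equation}
Let $\mathsf S$ act on families indexed by $\beta$ by replacing $\beta$ with $\beta+1$. The operator $\tau^{jh}-\mathsf S^h$ kills the family $\tau^{j\beta}$. Hence
\[
\prod_{j\in\{8,21,23\}}(\tau^{jh}-\mathsf S^h)\,U_\beta=4\prod_{j\in\{8,21,23\}}(\tau^{jh}-1).
\]
Apply this to $\psi$ at a point $m\in[QX/8,QX)$. The left side is a signed sum of eight terms $U_{\beta'}\psi(m')$, with $0\le\beta'-\beta\le3h$ and $0\le m-m'\le52Qh$. There are at least $L/30$ integers $\beta$ with $|m/Q-29\beta|\le L/2$. For each of them, all eight terms have $L\le\beta'<16L$ and $m'\in\mathcal I_{\beta'}$.

Averaging over these $\beta$ and summing over $m$, we bound the $\ell^1$ norm of $\prod_j(1-\tau^{jh})\psi$ on $[QX/8,QX)$ by $C[\psi]$. Now $(1-\tau^{Dh})^3$ is this product multiplied by a fixed polynomial in $\tau^h$, of degree less than $3D$. This gives \eqref{eq-third}.

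\smallskip\noindent\emph{Step 3: proof of (i).} Suppose that $[\psi]=0$. By \eqref{eq-third} with $h=1$, on $[QX/4,QX)$ we have $\psi(m)=\sum_{i\le2}\psi_i(m)m^i$, where the $\psi_i$ are $DQ$-periodic. Assume $\psi\ne0$, and let $i$ be the largest index with $\psi_i\ne0$. For large $L$, each residue class has at least three points in $[QX/4,QX/2)$. Comparing coefficients in \eqref{eq-rec} gives
\[
\psi_i(m)=2^i\bigl(\psi_i(2m)+\psi_i(2m+1)\bigr).
\]
So $2^{-i}$ is an eigenvalue of an integer matrix, which forces $i=0$. By \eqref{eq-rec}, $\psi=\psi_0$ on all cells.

Choose $\beta\in[L,2L]$ with $\beta\equiv1\pmod D$. Then $\mathcal I_\beta$ contains a full period, so $U_1\psi_0=0$. The operator $U_1$ multiplies a Fourier mode $z^m$ by $z^{-27Q}U(z^Q)$. This vanishes only if $z^Q=1$. Hence $\psi\in\Kk$.

\smallskip\noindent\emph{Step 4: proof of (ii).} Fix $Q$, and suppose that the estimate fails. Then along a sequence $L\to\infty$ there are $\psi_L$ with $\|\psi_L\|=\dist(\psi_L,\Kk)=1$ and $[\psi_L]\to0$. Let $\mathsf A_i$ be the average of $\tau^{iDh}$ over $1\le h\le L/D$. By \eqref{eq-third},
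\[
\psi_L=(3\mathsf A_1-3\mathsf A_2+\mathsf A_3)\psi_L+o(1)\quad\text{in }\ell^1[QX/4,QX).
\]
For $i=1,2,3$, telescoping shows that $(1-\tau^{6D})\mathsf A_i\psi_L$ has $\ell^1$ norm $O(1/L)$ there.

On each residue class $r$ modulo $6DQ$, regard $L\psi_L(m)$ as a step function of $x=m/(QL)\in[64,256]$. We have just shown that it is within $o(1)$, in $L^1$, of a function whose $L^1$ norm and total variation are bounded. By Helly's theorem, along a subsequence these functions converge in $L^1$ to limits $\Psi_r$.

By \eqref{eq-third} with $h\in6\ZM$, the third differences of $\Psi_r$ vanish for all steps in $(0,1)$. So $\Psi_r$ is a polynomial of degree at most $2$. Equation \eqref{eq-rec} becomes $\Psi_r(x)=\Psi_{2r}(2x)+\Psi_{2r+1}(2x)$. Comparing top coefficients as in Step 3, we see that each $\Psi_r$ is a constant $\psi_0(r)$. Thus $\psi_0$ is a periodic solution of \eqref{eq-rec}, and $\|\psi_L-\psi_0/L\|\to0$. It follows that $[\psi_0/L]\to0$.

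The terms with $\beta\in[L,2L]$ and $\beta\equiv1\pmod{6D}$ show that $[\psi_0/L]\ge c\max|U_1\psi_0|$, with $c>0$ independent of $L$. So $U_1\psi_0=0$, and $\psi_0\in\Kk$ as in Step 3. This contradicts $\dist(\psi_L,\Kk)=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-exact} for $\alpha=1$}

\noindent\emph{An exact flow.} Let $\phi_1$ be the spectral density of $\Ff_1$, and $p=\Pp\phi_1$. The flow $\sum_{L\le\beta<16L}\beta^{-1}\Ff_\beta$ has periodized spectral density
\[
\sum_\beta\beta^{-1}p(x/\beta)=\int_L^{16L}p(x/\beta)\,\frac{d\beta}\beta+O(1/L)=C_0+O(1/L).
\]
The first equality holds because the integrand has total variation $O(1/L)$. Since $p(2x)=p(x)$, the integral $C_0>0$ depends on neither $x$ nor $L$. Put
\[
u(x)=\Bigl(C_0-\sum_\beta\beta^{-1}p(x/\beta)\Bigr)\one_{(X/2,X]}(x).
\]
This function is tame, and $\|u\|_\infty=O(1/L)$. Apart from $X/2$ and $X$, its jump points have the form $2^n\beta x_i$. Here $x_i$ is one of the finitely many jump points of $\phi_1$, and $|n|$ is bounded independently of $L$. So they lie in $Q^{-1}\ZM$ for a fixed $Q$.

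Lemma~\ref{lem-corr}(ii) gives $u\sim\sum U(T^\beta)k_\beta$ with $\|k_\beta\|_\infty=O(L^{-2})$. Fix $L$ so large that $\|k_\beta\|_\infty\le1/(2\beta)$, and that Lemma~\ref{lem-corr}(i) applies. Performing the exchanges $k_\beta$ gives an exact flow $\Ff^*$. In each of its classes, $E_1$, $E_2$ and $W$ are still positive wherever they were positive in $\Ff_\beta$.

\smallskip\noindent\emph{Connecting the classes.} Choose $n\ge5$ such that $2^n-1$ is divisible by the odd part of every $\beta\in[L,16L)$. Put $\beta_*=(2^n-1)L$. We add two kinds of routes. Each starts in a class $M$ and is run with a positive multiple of $\one_{(M/4,M/2]}$.

If $M'/M\in\ZM[1/2]$, choose $j\ge1$ such that $q=2^jM'/M$ is an integer, $q\ge2$. Split equally into $q$ parts, and then split each part equally into $2$. The leaves are $(2^{j+1}M',\,y+M+2^jM')$, and we assign them to the class $M'$. We use such a route from $3L$ to every other $3\beta$, and from every $3\beta$ to $3\beta_*$.

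From the class $M=3\beta_*$, we use the binary split into sizes $2^n\cdot3L$ and $2^nM$. Its leaves are assigned to the classes $3L$ and $M$.

For all these routes, the supply to a class $M'$ is dyadic and supported in $(M'/2,M']$. If each class divides its flux equally among the new routes leaving it, we obtain an irreducible Markov chain on the classes. Its stationary vector gives positive amplitudes for which supply and consumption have the same integral in each class. Lemma~\ref{lem-abs} cancels the differences. Adding large multiples of all the $\Ff_\beta$ and of $\Ff_{\beta_*}$ makes the amplitudes nonnegative, and positive wherever they are positive in those flows. We obtain a flow $\Ff'$ with dyadic amplitudes.

Its spectral density $\phi'$ is tame. By Lemma~\ref{lem-corr}(i), $-\phi'\sim\sum U(T^\beta)k'_\beta$ for some $k_\beta'$. For small $\epsilon>0$, we may perform the exchanges $\epsilon k'_\beta$ in $\Ff^*+\epsilon\Ff'$ without losing positivity. The resulting flow is exact.

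We check (a) and (b) of Proposition~\ref{prop-real}. A label of an intermediate node leads along its route to a label of some class. In the class $M$, the route $E_1$ has positive amplitude on all of $MY$. Through it, the index $i$ leads to $\lfloor(i+M/H)/2\rfloor$. So every label of this class is connected to the index $M/H-1$, which leads to itself. The routes just added connect the classes to one another. This completes the proof.\qed

\section{Examples}\label{sec-ex}

\subsection{The classical substitutions}

Take $s=d$. For the Fibonacci and Thue--Morse substitutions, and for any other substitution on the line, $\alpha=1/2$. So there is no exact Weyl law. The Penrose and Ammann--A2 tilings have $\alpha=1$. They are described by diagrams with matrix $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ \cite[Section 6.3]{JS}. By Proposition~\ref{prop-sing}, they have no exact Weyl law either.

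\subsection{Tilings with an exact Weyl law}

By a self-similar ultrametric on a transversal $\Xi$ we mean one obtained by identifying $\Xi$ with the path space of a weighted diagram as in Section~\ref{sec-diag}.

\begin{coro}\label{cor-tiling}
If $d$ is odd, $\Delta_d$ has no exact Weyl law for any primitive stationary weighted diagram. If $d$ is even, there is a primitive, aperiodic, border-forcing substitution tiling of $\RM^d$ with the following property. Its transversal has a self-similar ultrametric, bi-Lipschitz equivalent to the tiling metric, for which
\[
\Nn(\lambda)=C\lambda^{d/2}+O(\lambda^{d/2-\delta}),\qquad\TR(e^{t\Delta_d})=C\,\Gamma(1+d/2)\,t^{-d/2}+O(t^{\delta-d/2}).
\]
\end{coro}

\begin{proof}
The first assertion is Theorem~\ref{thm-osc}. For even $d$, take the diagram $\Bb$ of Theorem~\ref{thm-exact} with $\alpha=d/2$. It has more than one vertex. Let $m$ be a large multiple of $d$, so that $\theta=\rho^{m/d}$ is an integer. The columns of $A^m$ add up to $\theta^d$, and its entries are at least $c\theta^d$, with $c>0$ independent of $m$.

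As prototiles take unit cubes labelled by the vertices. Substitute for $b$ a cube of side $\theta$ containing $(A^m)_{ab}$ tiles with label $a$. Fix two labels $a_1\ne a_2$. For large $m$, we can fill the outer shell of every such cube with $a_1$ and the next shell with $a_2$, and make the remaining arrangements pairwise different.

In any tiling of this substitution, consider a layer of tiles parallel to a coordinate hyperplane. If it is an outer layer of supertiles, it contains only $a_1$. Otherwise, since $d\ge2$, it contains $a_2$ in every window of side $\theta$. So the supertiles and their labels are locally recognizable, and each is surrounded by tiles $a_1$. The substitution is therefore aperiodic and forces its border.

Its diagram is the $m$-fold telescoping of $\Bb$, which has the same path space and measure, and a bi-Lipschitz equivalent metric. By \cite[Sections 2.3, 2.4]{JS}, $\partial\Bb$ is bi-Lipschitz homeomorphic to the transversal. The heat trace formula follows from Theorem~\ref{thm-weyl}(iii).
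\end{proof}

The operator in this corollary is the one attached to $\Bb$. Telescoping changes the operator, and we make no claim about the Laplacian of the telescoped diagram.

\end{document}
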